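\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capacity}{\mathrm{cap}_{p,w}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Strong barriers from a double obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara proved that, under a capacity density condition, a weighted quasilinear elliptic operator has a strong barrier comparable to a power $\delta^{\alpha}$ of the distance function.
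We give a simpler proof.
We solve the obstacle problem between $\delta^{\alpha}$ and $2\delta^{\alpha}$, and one application of a growth lemma shows that the upper obstacle is never touched.
No local barriers are glued, and no result of elliptic regularity theory is quoted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be an open subset of $\R^{n}$, $n \ge 1$, let $\Gamma \subset \partial\Omega$ be closed and nonempty, and put $\delta(x) = \dist(x, \Gamma)$.
For $1 < p < \infty$, we look for positive solutions of the inequality
\begin{equation}\label{eqn:barrier}
-\divergence \A(x, \nabla s) \ge c_{H} \frac{s^{p-1}}{\delta^{p}} \, w \quad \text{in } \Omega .
\end{equation}
Here $c_{H} > 0$, and $w$ is a $p$-admissible weight (see \S\ref{sec:setting}).
The map $\A \colon \Omega \times \R^{n} \to \R^{n}$ is measurable in the first variable and continuous in the second. For some $L \ge 1$ and all $x$, $z$, $z'$, it satisfies
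\begin{gather}
\A(x, z) \cdot z \ge w(x)|z|^{p}, \qquad |\A(x, z)| \le L w(x) |z|^{p-1}, \label{eqn:structure} \\
\left( \A(x, z) - \A(x, z') \right) \cdot (z - z') \ge 0. \label{eqn:monotone}
\end{gather}
By a \emph{strong barrier} we mean a solution of \eqref{eqn:barrier} that is comparable to $\delta^{\alpha}$ for some $\alpha > 0$.

Strong barriers go back to Ancona \cite{Ancona}, who treated linear operators.
The main theorem of Hara \cite[Theorem 5.1]{Hara1} says that a continuous solution of \eqref{eqn:barrier} with $\delta^{\alpha} \le s \le 30\,\delta^{\alpha}$ exists if a capacity density condition holds on $\Gamma$.
There $\A$ is also assumed to be strictly monotone and homogeneous.
Our purpose is to give a simpler proof of this theorem.
We do not need these two additional assumptions, and we obtain $2$ in place of $30$ (Theorem \ref{thm:main}).

The quasilinear constructions known to us are the one in \cite{Hara1} and its later versions for measure data, \cite[Theorem 3.2]{Hara2} and \cite[Proposition 3.1]{Hara3}.
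They develop Ancona's method and share one plan.
At every scale, a neighborhood of $\Gamma$ is covered by balls, and a Dirichlet problem is solved in each ball.
The solutions are controlled by the comparison principle, a global $L^{\infty}$ bound and a boundary H\"older estimate, which rests on weak Harnack inequalities for the function and its gradient.
One then takes a minimum over the balls and a second minimum over the scales.
This requires a Kato-type inequality, and a check of the interfaces where one scale takes over from another.

We instead impose the bounds $\delta^{\alpha} \le u \le 2\delta^{\alpha}$ as constraints and solve the resulting double obstacle problem, with a small multiple of $\delta^{\alpha(p-1)-p} w$ as source.
The solution $u$ is a supersolution provided that it stays away from the upper obstacle.
To see that it does, take a ball of radius $r$ centered on $\Gamma$ and look at the part of it where $u > r^{\alpha}$.
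This part avoids the lower obstacle, because $\delta \le r$ in the ball.
It also avoids the singularity of the source, because $u \le 2\delta^{\alpha}$.
So $(u - r^{\alpha})_{+}$ is a subsolution with a small bounded source, and it vanishes outside $\Omega$.
A growth lemma gives $u \le (2 - \epsilon) r^{\alpha}$ in a smaller ball, with $\epsilon$ independent of $\alpha$.
If $\alpha$ is small, this is less than $2\delta^{\alpha}$ at points where $\delta$ is comparable to $r$.

This argument, Lemma \ref{lem:key}, replaces the whole gluing construction, and we have not seen it elsewhere.
Its price is a routine passage to the limit along an exhaustion of $\Omega$.
The remaining ingredients are classical.
Obstacle problems are a usual source of supersolutions \cite[Chapter 3]{HKM}; for two obstacles, see for instance \cite{Farnana}.
The limit is taken by Minty's device \cite{Minty}.
The growth lemma is a weak, one-scale form of the boundary estimates of Maz'ya \cite{Mazya1} and Gariepy and Ziemer \cite{GZ}.
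We prove it directly, and it also yields the continuity of the barrier.
Thus we quote only basic facts on weighted Sobolev spaces and the existence theorem for monotone variational inequalities.

\subsection*{Organization of the paper}
The facts on weights and capacities are listed in \S\ref{sec:setting}.
Existence for the obstacle problem and the limit lemma are in \S\ref{sec:op}, and the growth lemma is in \S\ref{sec:reg}.
The barrier is constructed in \S\ref{sec:barriers}.

\subsection*{Notation}
\begin{itemize}
\item $dw = w\,dx$, $w(E) = \int_{E} dw$, and $u_{B} = \fint_{B} u \, dw = w(B)^{-1}\int_{B} u \, dw$.
\item $B$ is an open ball of radius $R$, and $tB$ is the concentric ball of radius $tR$.
\item $u_{+} = \max\{u, 0\}$ and $\osc = \sup - \inf$.
\end{itemize}
For Sobolev functions, inequalities, suprema and infima are understood up to null sets.
The value of the constant $C$ may change at each occurrence.

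\section{Setting and related work}\label{sec:setting}

\subsection{Admissible weights}
An a.e.\ positive function $w \in L^{1}_{\loc}(\R^{n})$ is \emph{$p$-admissible} if there are constants $C_{D}$, $C_{P}$ and $\lambda \ge 1$ such that
\[
w(2B) \le C_{D} w(B), \qquad
\fint_{B} |u - u_{B}| \, dw \le C_{P} \diam(B) \left( \fint_{\lambda B} |\nabla u|^{p} \, dw \right)^{1/p}
\]
for all balls $B$ and all $u \in C_{c}^{\infty}(\R^{n})$.
These conditions imply the Sobolev and Poincar\'e inequalities
\begin{align}
\left( \fint_{B} |u|^{\chi p} \, dw \right)^{1/\chi} & \le C R^{p} \fint_{B} |\nabla u|^{p} \, dw, && u \in H^{1,p}_{0}(B; w), \label{eqn:sobolev} \\
\fint_{B} |u - u_{B}|^{p} \, dw & \le C R^{p} \fint_{B} |\nabla u|^{p} \, dw, && u \in H^{1,p}(B; w), \label{eqn:poincare}
\end{align}
where $\chi > 1$ and $C$ depend only on $p$, $C_{D}$, $C_{P}$ and $\lambda$; see \cite{HK} and \cite[Chapter 20]{HKM}.

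\subsection{Sobolev spaces and capacities}
For an open set $O$, the spaces $H^{1,p}(O; w)$ and $H^{1,p}_{0}(O; w)$ are the completions, in the norm $(\int_{O} |u|^{p} + |\nabla u|^{p} \, dw)^{1/p}$, of the smooth functions of finite norm and of $C_{c}^{\infty}(O)$, respectively.
They are reflexive.
Elements of $H^{1,p}_{0}(O; w)$ are extended by zero to $\R^{n}$.
We use the product, chain and truncation rules of \cite[Chapter 1]{HKM}, and the following facts from the same chapter.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $\varphi \in H^{1,p}(O; w)$, then $\nabla\varphi = 0$ a.e.\ on $\{\varphi = 0\}$.
\item\label{S2} If $\varphi \in H^{1,p}(O; w)$ and $0 \le \varphi \le v$ for some $v \in H^{1,p}_{0}(O; w)$, then $\varphi \in H^{1,p}_{0}(O; w)$.
\item\label{S3} If $\{u_{j}\}$ is bounded in $H^{1,p}(O; w)$ and $u_{j} \to u$ a.e., then $u \in H^{1,p}(O; w)$ and $\nabla u_{j} \to \nabla u$ weakly in $L^{p}(O; w)$.
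\end{enumerate}

The capacity of a compact set $K \subset O$ is
\[
\capacity(K, O) = \inf \left\{ \int_{O} |\nabla g|^{p} \, dw : g \in C_{c}^{\infty}(O), \ g \ge 1 \text{ on } K \right\}.
\]
Any $g \in H^{1,p}_{0}(O; w)$ that equals $1$ near $K$ may be used as a competitor.
Indeed, if $g_{i} \in C_{c}^{\infty}(O)$ tend to $g$, then so do $\eta + (1 - \eta) g_{i}$, where $\eta$ is a cutoff function equal to $1$ on $K$ and supported where $g = 1$.
By \eqref{eqn:sobolev} and H\"older's inequality,
\begin{equation}\label{eqn:capball}
w(B) \le C R^{p} \, \capacity(\overline{B}, 2B).
\end{equation}

The \emph{capacity density condition} on $\Gamma$ asks for a constant $\gamma > 0$ such that
\begin{equation}\label{eqn:CDC}
\capacity(\overline{B} \setminus \Omega, 2B) \ge \gamma \, \capacity(\overline{B}, 2B)
\quad \text{for every ball $B$ centered on $\Gamma$.}
\end{equation}
Conditions of this kind are well known as criteria for Hardy inequalities \cite{Ancona, Lewis, Wannebo}; see \cite[\S 2]{Hara1} for an account of that literature.

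\section{Quasilinear operators and obstacle problems}\label{sec:op}

We set $\A(x, z) = w(x)|z|^{p-2}z$ for $x \notin \Omega$.
In this section, $f \ge 0$ is a locally bounded measurable function on $\Omega$.
Given an open set $D \subset \Omega$, we call $u \in H^{1,p}_{\loc}(D; w)$ a \emph{supersolution with source $f$} in $D$ if $-\divergence \A(x, \nabla u) \ge f w$ weakly, that is,
\begin{equation}\label{eqn:super}
\int_{D} \A(x, \nabla u) \cdot \nabla\varphi \, dx \ge \int_{D} f \varphi \, dw
\end{equation}
for all nonnegative $\varphi \in C_{c}^{\infty}(D)$.
By approximation, \eqref{eqn:super} then holds for all nonnegative $\varphi \in H^{1,p}(D; w)$ with compact support.

\begin{lemma}\label{lem:obstacle}
Let $D \Subset \Omega$ be open, and let $\psi$ be positive and locally Lipschitz in $\Omega$.
There is $u \in \psi + H^{1,p}_{0}(D; w)$ with $\psi \le u \le 2\psi$ and the following properties.
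\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi \in H^{1,p}(D; w)$ and $0 \le \varphi \le u - \psi$, then $\int_{D} \A(x, \nabla u) \cdot \nabla\varphi \, dx \le \int_{D} f\varphi \, dw$.
\item If $\sup_{D} (u/\psi) < 2$, then $u$ is a supersolution with source $f$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following theorem \cite[Chapter III, Corollary 1.8]{KS}.
Let $X$ be a reflexive Banach space, let $\mathcal{K} \subset X$ be closed and convex with $0 \in \mathcal{K}$, and let $T \colon X \to X^{*}$ be monotone and continuous with $\langle Tv, v \rangle / \|v\| \to \infty$ as $\|v\| \to \infty$.
Then some $v_{0} \in \mathcal{K}$ satisfies $\langle Tv_{0}, v - v_{0} \rangle \ge 0$ for all $v \in \mathcal{K}$.

By \eqref{eqn:structure}, \eqref{eqn:monotone} and \eqref{eqn:sobolev}, this applies to $X = H^{1,p}_{0}(D; w)$, $\mathcal{K} = \{ 0 \le v \le \psi \}$ and
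\[
\langle Tv, \varphi \rangle = \int_{D} \A(x, \nabla\psi + \nabla v) \cdot \nabla\varphi \, dx - \int_{D} f\varphi \, dw .
\]
Put $u = \psi + v_{0}$.
For (i), take $v = v_{0} - \varphi$, which lies in $\mathcal{K}$ by \ref{S2}.
For (ii), take $v = v_{0} + t\varphi$ with $0 \le \varphi \in C_{c}^{\infty}(D)$ and small $t > 0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $D_{1} \subset D_{2} \subset \cdots$ be open sets with union $\Omega$, and let $u_{j}$ be a continuous supersolution with source $f$ in $D_{j}$.
If $u_{j} \to u$ locally uniformly, then $u$ is a supersolution with source $f$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $0 \le \eta \in C_{c}^{\infty}(\Omega)$, and let $M$ bound $|u_{j}|$ on $\supp\eta$ for all large $j$.
The test function $(M - u_{j})\eta^{p}$ gives $\|\eta\nabla u_{j}\|_{L^{p}(w)} \le 2pLM \|\nabla\eta\|_{L^{p}(w)}$.
By \ref{S3}, $u \in H^{1,p}_{\loc}(\Omega; w)$, and $\nabla u_{j} \to \nabla u$ weakly in $L^{p}(w)$ on compact sets.

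Let $0 \le \varphi \in C_{c}^{\infty}(\Omega)$ and $t > 0$, and choose $\eta = 1$ on $\supp\varphi$.
On $\supp\eta$, the functions $g_{j} = u - u_{j} + \max_{\supp\eta}|u - u_{j}|$ are nonnegative and tend to zero uniformly.
Testing with $t\varphi + \eta g_{j}$ and using \eqref{eqn:monotone}, we get
\begin{align*}
t\int f\varphi \, dw
& \le \int \eta \, \A(x, \nabla u_{j}) \cdot \nabla(u + t\varphi - u_{j}) \, dx + \int g_{j} \, \A(x, \nabla u_{j}) \cdot \nabla\eta \, dx \\
& \le \int \eta \, \A(x, \nabla u + t\nabla\varphi) \cdot \nabla(u + t\varphi - u_{j}) \, dx + o(1).
\end{align*}
As $j \to \infty$, the last line tends to $t\int \A(x, \nabla u + t\nabla\varphi) \cdot \nabla\varphi \, dx$.
Divide by $t$ and let $t \to 0$.
\end{proof}

\section{A regularity estimate}\label{sec:reg}

The proof of the growth lemma combines Moser's logarithmic test function \cite{Moser}, the argument behind Maz'ya's capacitary Poincar\'e inequality \cite{Mazya2}, and the level set method of De Giorgi and Stampacchia (see \cite[Chapter II, Appendix B]{KS}).

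\begin{lemma}\label{lem:growth}
There is $\epsilon \in (0, 1/3)$, depending only on $p$, $C_{D}$, $C_{P}$, $\lambda$, $L$ and $\gamma$, with the following property.
Let $m > 0$, and let $v \in H^{1,p}(3B; w)$ satisfy $0 \le v \le m$ and
\begin{equation}\label{eqn:sub}
\int_{3B} \A(x, \nabla v) \cdot \nabla\varphi \, dx \le \frac{(\epsilon m)^{p-1}}{R^{p}} \int_{3B} \varphi \, dw
\end{equation}
for all $\varphi \in H^{1,p}_{0}(3B; w)$ with $0 \le \varphi \le v$.
Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v = 0$ near a compact set $K \subset \overline{B}$ with $\capacity(K, 2B) \ge \gamma\,\capacity(\overline{B}, 2B)$, or
\item $w(2B \cap \{v = 0\}) \ge w(2B)/2$.
\end{enumerate}
Then $v \le (1 - \epsilon) m$ in $B$.
\end{lemma}

\begin{proof}
Replacing $v$, $w$ and $\A$ by $v(Rx)/m$, $\kappa w(Rx)$ and $\kappa (R/m)^{p-1}\A(Rx, mz/R)$, where $\kappa > 0$, changes none of the listed constants.
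So we may assume $R = m = w(2B) = 1$.
Take cutoff functions $\zeta \in C_{c}^{\infty}(3B)$ and $\eta \in C_{c}^{\infty}(2B)$, with values in $[0, 1]$ and gradients bounded by $2$, such that $\zeta = 1$ on $2B$ and $\eta = 1$ near $\overline{B}$.
Below, $C$ does not depend on $\epsilon$.

\emph{Step 1: $v$ is close to $1$ only on a small set.}
Put $h = 1 + \epsilon - v \ge \epsilon$ and $V = (-\log h)_{+}$.
The function $\varphi = \zeta^{p}(h^{1-p} - 1)_{+}$ is at most $\epsilon^{1-p}$ and vanishes where $v \le \epsilon$.
Hence $\epsilon^{p}\varphi \le v$, and \eqref{eqn:sub} holds for $\varphi$.
By \eqref{eqn:structure}, this gives
\[
(p-1)\int \zeta^{p}|\nabla V|^{p} \, dw \le pL \int (\zeta|\nabla V|)^{p-1} |\nabla\zeta| \, dw + w(3B).
\]
Let $a = V_{2B} \ge 0$. Young's inequality and \eqref{eqn:poincare} yield
\begin{equation}\label{eqn:log}
\int_{2B} \left( |\nabla V|^{p} + |V - a|^{p} \right) dw \le C.
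\end{equation}
Note that $V = 0$ where $v = 0$.
In case (b), \eqref{eqn:log} gives $a^{p}/2 \le C$.
In case (a), the function $\eta(a - V)$ equals $a$ near $K$, so
\[
a^{p} \, \capacity(K, 2B) \le \int_{2B} |\nabla(\eta(a - V))|^{p} \, dw \le C,
\]
and $a \le C$ by \eqref{eqn:capball}.
In both cases $\int_{2B} V^{p} \, dw \le C$, and therefore
\begin{equation}\label{eqn:small}
w(2B \cap \{v > 1 - 2\epsilon\}) \le C \, |\log(3\epsilon)|^{-p}.
\end{equation}

\emph{Step 2: the pointwise bound.}
For $k \ge 0$, put $g_{k} = (v - 1 + 2\epsilon\eta - k)_{+}$ and $E_{k} = \{g_{k} > 0\}$.
Since $g_{k} \le \min\{v, 2\epsilon\eta\}$, we may use $g_{k}$ in \eqref{eqn:sub}, and we obtain
\[
\int_{E_{k}} |\nabla v|^{p} \, dw \le 4L\epsilon \int_{E_{k}} |\nabla v|^{p-1} \, dw + 2\epsilon^{p} w(E_{k}).
\]
By Young's inequality, $\int |\nabla g_{k}|^{p} \, dw \le C\epsilon^{p} w(E_{k})$.
For $l > k$ we have $g_{k} > l - k$ on $E_{l}$, so \eqref{eqn:sobolev} gives
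\[
(l - k)^{p} \, w(E_{l})^{1/\chi} \le C\epsilon^{p} w(E_{k}).
\]
Thus the numbers $\mu_{i} = w(E_{(1 - 2^{-i})\epsilon})$ satisfy $\mu_{i+1} \le C b^{i}\mu_{i}^{\chi}$ with $b = 2^{\chi p}$.
By induction, $\mu_{i} \le b^{-i/(\chi-1)}\mu_{0}$ for all $i$, provided that $C\mu_{0}^{\chi-1} \le b^{-1/(\chi-1)}$.
Since $E_{0} \subset 2B \cap \{v > 1 - 2\epsilon\}$, \eqref{eqn:small} lets us fix $\epsilon$ so small that this proviso holds.
Then $w(E_{\epsilon}) = 0$, and hence $v \le 1 - \epsilon$ in $B$.
\end{proof}

\section{Construction of strong barriers}\label{sec:barriers}

\begin{theorem}\label{thm:main}
Let $w$ be $p$-admissible, let $\A$ satisfy \eqref{eqn:structure} and \eqref{eqn:monotone}, and let $\Gamma \subset \partial\Omega$ be a nonempty closed set on which \eqref{eqn:CDC} holds.
Then \eqref{eqn:barrier} has a weak solution $s \in H^{1,p}_{\loc}(\Omega; w) \cap C(\Omega)$ such that
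\[
\delta(x)^{\alpha} \le s(x) \le 2\,\delta(x)^{\alpha} \quad \text{for all } x \in \Omega.
\]
The constants $c_{H} > 0$ and $\alpha > 0$ depend only on $p$, $C_{D}$, $C_{P}$, $\lambda$, $L$ and $\gamma$.
\end{theorem}

With $\epsilon$ from Lemma \ref{lem:growth}, we define $\alpha \in (0, 1)$, the obstacle $\psi$ and the source $f$ by
\begin{equation}\label{eqn:data}
6^{\alpha} = 1 + \frac{\epsilon}{2}, \qquad \psi = \delta^{\alpha}, \qquad f = \frac{(\epsilon\psi)^{p-1}}{(2^{1/\alpha}\delta)^{p}} .
\end{equation}

\begin{lemma}\label{lem:key}
Let $D \Subset \Omega$ be open, and let $u$ be given by Lemma \ref{lem:obstacle} for the data \eqref{eqn:data}.
Then $u \le (2 - \epsilon^{2}/2)\psi$ in $D$.
In particular, $u$ is a supersolution with source $f$ in $D$.
\end{lemma}

\begin{proof}
Set $u = \psi$ outside $D$.
Let $B$ be a ball of radius $R$ centered on $\Gamma$, and put
\[
m = (3R)^{\alpha}, \qquad v = (u - m)_{+} \quad \text{in } 3B.
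\]
In $3B$ we have $\psi \le m$ and $\psi \le u \le 2\psi$, so $0 \le v \le u - \psi \le m$.
In particular, $v = 0$ outside $D$, and hence near $K = \overline{B} \setminus \Omega$.
Moreover $v \in H^{1,p}(3B; w)$, because $v = \left( (u - \psi) + \max\{\psi, m/2\} - m \right)_{+}$ and $\max\{\psi, m/2\}$ is Lipschitz.

Where $v > 0$ we have $2\psi > m$, that is, $2^{1/\alpha}\delta > 3R$.
Therefore
\[
f \le (\epsilon m)^{p-1} R^{-p} \quad \text{and} \quad \nabla v = \nabla u \qquad \text{on } \{v > 0\}.
\]
If $\varphi \in H^{1,p}_{0}(3B; w)$ and $0 \le \varphi \le v$, then $\varphi \le u - \psi$, and by \ref{S1} both $\varphi$ and $\nabla\varphi$ vanish outside $\{v > 0\}$.
So Lemma \ref{lem:obstacle}(i) gives \eqref{eqn:sub}.
By \eqref{eqn:CDC} and case (a) of Lemma \ref{lem:growth}, $u \le (2 - \epsilon)m$ in $B$.
Consequently,
\[
u \le (2 - \epsilon)\, 6^{\alpha}\psi = (2 - \epsilon^{2}/2)\psi \quad \text{in } B \cap \{\delta > R/2\}.
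\]
Each $x \in D$ lies in an open set of this form: center $B$ at a point of $\Gamma$ nearest to $x$, and take $R = 3\delta(x)/2$.
Countably many of these sets cover $D$, which proves the bound.
The last assertion follows from Lemma \ref{lem:obstacle}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take open sets $D_{j} \Subset \Omega$ increasing to $\Omega$, and let $u_{j}$ be the function of Lemma \ref{lem:key} for $D = D_{j}$.
We first show, by the usual oscillation argument, that the $u_{j}$ are locally equicontinuous.

Fix a ball $B_{0} \Subset \Omega$ of radius $R_{0}$.
Choose $N$ such that $|\nabla\psi| \le N/6$ and $f \le (\epsilon N)^{p-1}/R_{0}$ in $B_{0}$.
Let $u = u_{j}$, where $B_{0} \Subset D_{j}$.
We claim that
\begin{equation}\label{eqn:osc}
\osc_{B} u \le \max\left\{ \left(1 - \frac{\epsilon}{2}\right) \osc_{3B} u, \ 2NR \right\} \quad \text{whenever } 3B \subset B_{0}.
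\end{equation}
Write $\inf_{3B} u = k - m$ and $\sup_{3B} u = k + m$.
We may assume $m > NR$.
Then, in $3B$,
\[
\psi \le \inf_{3B}\psi + NR \le k \quad \text{and} \quad f \le (\epsilon m)^{p-1}R^{-p}.
\]
So $(u - k)_{+}$ satisfies \eqref{eqn:sub}, by Lemma \ref{lem:obstacle}(i) and \ref{S1} as before.
Since $u$ is a supersolution, $(k - u)_{+}$ satisfies \eqref{eqn:sub} for the map $-\A(x, -z)$, which also obeys \eqref{eqn:structure} and \eqref{eqn:monotone}.
Both functions are at most $m$ in $3B$, and one of them satisfies condition (b) of Lemma \ref{lem:growth}.
Hence $\osc_{B} u \le (2 - \epsilon)m$, which proves \eqref{eqn:osc}.

By iteration, for $x \in \frac{1}{2}B_{0}$ and $i \ge 0$,
\[
\osc_{B(x,\, 3^{-i}R_{0}/2)} u_{j} \le \left(1 - \frac{\epsilon}{2}\right)^{i} \max\Big\{ 2\sup_{B_{0}}\psi, \ NR_{0} \Big\}.
\]
Thus the $u_{j}$ have continuous representatives, and these are locally equicontinuous.
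By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $s \in C(\Omega)$ with $\psi \le s \le 2\psi$.
By Lemma \ref{lem:limit}, $s$ belongs to $H^{1,p}_{\loc}(\Omega; w)$ and is a supersolution with source $f$.
Since $\psi \ge s/2$, this gives \eqref{eqn:barrier} with $c_{H} = (\epsilon/2)^{p-1}\,2^{-p/\alpha}$.
\end{proof}

As in \cite[Corollary 5.3]{Hara1}, a Hardy inequality follows by Picone's argument \cite{AH}.

\begin{corollary}\label{cor:hardy}
Let $w$ and $\Gamma$ be as in Theorem \ref{thm:main}, and let $c_{H}$ be the constant for $L = 1$. Then
\[
c_{H}\int_{\Omega} \frac{|\varphi|^{p}}{\delta^{p}} \, dw \le \int_{\Omega} |\nabla\varphi|^{p} \, dw \quad \text{for all } \varphi \in C_{c}^{\infty}(\Omega).
\]
\end{corollary}

\begin{proof}
Take $\A(x, z) = w(x)|z|^{p-2}z$ and test \eqref{eqn:barrier} with $|\varphi|^{p}s^{1-p}$.
With $G = |\varphi||\nabla s|/s$, the left-hand side above is at most $\int_{\Omega} \left( pG^{p-1}|\nabla\varphi| - (p-1)G^{p} \right) dw$.
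Now apply Young's inequality.
\end{proof}

\begin{remark}
The results on Dirichlet problems in \cite[\S 6]{Hara1} use the barrier only through \eqref{eqn:barrier} and its two-sided bound.
Under the assumptions made there, they therefore follow from Theorem \ref{thm:main} with the same proofs.
We have not tried to optimize the dependence of $\alpha$ and $c_{H}$ on $\gamma$.
\end{remark}

\end{document}
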